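\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\eua}{\mathfrak a}
\newcommand{\euc}{\mathfrak c}
\newcommand{\euf}{\mathfrak f}
\newcommand{\eug}{\mathfrak g}
\newcommand{\euh}{\mathfrak h}
\newcommand{\eul}{\mathfrak l}
\newcommand{\eum}{\mathfrak m}
\newcommand{\eun}{\mathfrak n}
\newcommand{\euv}{\mathfrak v}
\newcommand{\caA}{\mathcal A}
\newcommand{\caO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

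\title[Upper ramification sequences]{Upper ramification sequences of Galois extensions of degree $p^n$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any group of order $p^n$, and suppose that $p=2$ or $p>n^3$.
We classify the upper ramification sequences and filtrations of the
totally ramified $G$-extensions of a local field of characteristic $p$,
outside a bounded neighborhood of finitely many explicit hyperplanes.
The answer consists of integrality, a commutator inequality, a $p$th
power inequality and the vanishing of a $p$-curvature. Off the
hyperplanes, the conclusion of the Hasse--Arf theorem holds for every
$2$-group and every $p$-group of class less than $p$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite $p$-group $G$ and a local field $K$ of characteristic $p$.
Which sequences $u_1\leq\cdots\leq u_n$ are the upper ramification breaks
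of a totally ramified $G$-extension of $K$? For cyclic groups the answer
is classical \cite{maus,thomas}. The breaks are integers, $p\nmid u_1$,
$u_{i+1}\geq pu_i$, and $p\nmid u_{i+1}$ when this inequality is strict.
Elder \cite{elder} settled the question for the nonabelian groups of
order $p^3$, where nonintegral breaks already appear.

In this paper we answer the question for every group of order $p^n$, apart
from a set of sequences of density zero, provided that $p=2$ or $p>n^3$.
We also show that some hypothesis relating an odd $p$ to $n$ is needed.

For an arbitrary $p$-group, Elder and Keating \cite{ek:scaffold} realize
all sequences of integers prime to $p$ that satisfy $u_{i+1}>Mu_i$, with
$M$ depending on the group. In \cite{ek:converse} they produce a
nonintegral break for each nonabelian $p$-group, $p>2$. For groups of class
less than $p$, Abrashkin \cite{abr:III,abr:forms} computes the ramification
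filtration of a given extension from its equations. His theorem is our
main tool for odd $p$. It leaves open which filtrations occur, because
prescribing the filtration imposes a nonlinear system whose size grows with
the breaks. Gundlach and Seguin \cite{gs} study such systems in class two
in order to count extensions by their last break, and Imai \cite{imai}
computes the breaks for a family of groups of maximal class.

\subsection{Local fields}
We write $K=k((t))$, with $k$ perfect of characteristic $p$, and extend
the valuation $v$ with $v(t)=1$ to an algebraic closure $\bar K$. The
upper ramification subgroups of $\Gamma=\Gal(K^\sep/K)$ are denoted
$\Gamma^a$ and are numbered as in \cite[Chapter IV]{serre}. Set
\[T=t^{-1},\qquad \theta=T\frac{d}{dT}.\]

\subsection{Filtered groups of order $p^n$}
By a {\em filtration} of a group $G$ of order $p^n$ we mean a chief series
$G=G_{(1)}\supset\cdots\supset G_{(n+1)}=1$ together with rational numbers
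$0<u_1<\cdots<u_n$. Put $G^a=G$ for $a\leq u_1$, $G^a=G_{(i)}$ for
$u_{i-1}<a\leq u_i$, and $G^a=1$ for $a>u_n$. All such indices $a$ are
rational, and a superscript $>a$ indicates the union over indices larger
than $a$. Choose $g_i\in G_{(i)}\setminus G_{(i+1)}$.

The {\em commutator closure} of the filtration is
\[C^a=\prod_{s\geq1}\ \prod_{u_{i_1}+\cdots+u_{i_s}\geq a}
[G_{(i_1)},\ldots,G_{(i_s)}],\]
where commutators are left-normed. We have $G^a\subseteq C^a$ and
$[C^a,C^b]\subseteq C^{a+b}$. The graded Lie ring
\[\eul=\bigoplus_a\eul_a,\qquad \eul_a=C^a/C^{>a},\]
is generated by the classes $X_i\in\eul_{u_i}$ of the $g_i$, some of which
may be zero. Since $pX_i=0$, it is a Lie algebra of dimension $n$ over
$\bF_p$.

\subsection{Ramification breaks}\label{breaks}
A filtration is {\em realized over $K$} if some continuous homomorphism
$\rho:\Gamma\to G$ satisfies $\rho(\Gamma^a)=G^a$ for all $a>0$. In other
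words, it is the upper ramification filtration of a totally ramified
$G$-extension. This amounts to an action of $G$ on $k[[\pi]]$ for which
the orders of the series $g\pi-\pi$ are prescribed. So a realized
filtration remains realized when $k$ is enlarged.

The {\em margin} of a sequence $u=(u_1,\ldots,u_n)$ is
\[\delta=\delta(u)=\min\Big\{\Big|\sum_i m_iu_i\Big| :
0\neq m\in\bZ^n,\ |m_i|\leq pn\Big\}.\]
The upper breaks of an extension of degree $p^n$, listed with
multiplicity, lie in $p^{-n}\bZ$. If their margin is positive then they are
distinct, and the ramification subgroups form a filtration in our sense.

\subsection{A special polynomial}
Suppose the $u_i$ are integers, and regard $X_1,\ldots,X_n$ for a moment
as noncommuting variables over $\bF_p$. Let $D$ be the derivation with
$DX_i=u_iX_i$, let $X=\sum_iX_i$ act by left multiplication, and put
\[\psi=(D+X)^p(1)-X-\sum_iX_i^p.\]
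By Jacobson's formula $\psi$ is a Lie polynomial, so it has a value in
$\eul$. Up to the terms $X_i^p$, it is the $p$-curvature of the connection
$\theta+\sum_iX_iT^{u_i}$, evaluated at $T=1$. For $p=2$,
\begin{equation}\label{psi2}
\psi=\sum_i(u_i-1)X_i+\sum_{i<j}[X_i,X_j].
\end{equation}
If $\delta>0$, nonzero brackets in $\eul$ of different multidegrees have
different degrees. The vanishing of $\psi$ in $\eul$ is then unaffected
when the $X_i$ are multiplied by nonzero scalars. In particular, it does not
depend on the choice of the $g_i$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $G$ be a filtered group of order $p^n$. Assume either that $p=2$ and
$\delta>0$, or that $p>n^3$ and $\delta\geq pn^3$. Then the filtration is
realized over $K$ if and only if
\begin{enumerate}[label=\rm(\alph*)]
\item $u_1,\ldots,u_n$ are integers,
\item $[G^a,G^b]\subseteq G^{a+b/p}$ for all $a,b>0$,
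\item $(G^a)^p\subseteq C^{pa}$ for all $a>0$, and
\item $\psi=0$ in $\eul$.
\end{enumerate}
For $p=2$, these conditions say exactly that the $u_i$ are odd integers and
that
\begin{equation}\label{lazard}
[G^a,G^b]\subseteq G^{a+b},\qquad (G^a)^p\subseteq G^{pa}
\qquad\mbox{for all }a,b>0.
\end{equation}
\end{theorem}

\begin{remark}
The terms of degree one and two in (d) say that $X_i=0$ if $p\mid u_i$, and
that $[X_i,X_j]=0$ if $p\mid u_i+u_j$. For the Heisenberg group of order
$p^3$, conditions (a)--(d) therefore describe two families of integral
sequences:
\begin{align*}
u_3&>u_1+u_2, & p&\nmid u_1u_2u_3;\\
u_2+u_1/p<u_3&<u_1+u_2, & p&\nmid u_1u_2(u_1+u_2).
\end{align*}
In the second family $p$ may divide $u_3$. This agrees with \cite{elder}.
\end{remark}

Necessity holds under weaker hypotheses.

\begin{theorem}\label{necessary}
Suppose that $p=2$, or that $G$ has nilpotency class less than $p$. Every
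filtration of $G$ with $\delta>0$ that is realized over $K$ satisfies
{\rm (a)--(d)}.
\end{theorem}

\begin{corollary}
Let $L/K$ be a totally ramified Galois extension of degree $p^n$ whose
group is a $2$-group or has class less than $p$. Either all of its upper
breaks are integers, or they satisfy a nontrivial relation
$\sum m_iu_i=0$ with integers $|m_i|\leq pn$.
\end{corollary}

The last theorem describes what we know about sufficiency for the remaining
primes.

\begin{theorem}\label{small}
\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item For every $p$ and $G$, a filtration that satisfies \eqref{lazard} and
whose breaks are integers prime to $p$ is realized over $K$.
\item Let $p$ be odd and let $G$ have exponent $p$ and class less than $p$.
Suppose that $\delta>0$ and that the $u_i$ are integers in a single nonzero
residue class modulo $p$. Then the filtration is realized over $K$ if and
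only if {\rm (b)} holds.
\item For every odd $p$ there is a group of exponent $p$ and class two, with
$n=(p+1)(p+2)/2$, that has filtrations of arbitrarily large margin which
satisfy {\rm (a)--(d)} and are not realized over $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not classify the sequences of small margin. These include all
sequences with a repeated break and, for the groups in
Theorem \ref{necessary}, all nonintegral ones. Nor do we claim that the
bound $n^3$ is sharp. By Theorem \ref{small}(3), it cannot be replaced by a
function that is $o(\sqrt n)$.
\end{remark}

\subsection{Outline}
In \S\ref{generators} we describe $G$-extensions by Artin--Schreier
generators, with coefficients in the group algebra or in the Lie ring of
$G$. In both cases the ramification is governed by a connection. In
\S\ref{conditions} we pass to the leading terms of this connection and
obtain Theorem \ref{necessary}. In \S\ref{construct} we go the other way.
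For odd $p$, condition (d) solves the relevant equation to leading order,
but the linearized equation at this solution need not be surjective. We
move the solution until it is, and then apply Newton's method.
Some applications are collected in \S\ref{apps}.

\section{Artin--Schreier generators}\label{generators}

\subsection{Generators in the group algebra}\label{algebra}
Here $p$ and the filtered group $G$ are arbitrary. Let $A=\bF_p[G]$, with
augmentation ideal $J$. Let $A^a$ be the span of the products
$(h_1-1)\cdots(h_s-1)$ with $s\geq0$, $h_j\in G_{(i_j)}$ and
$\sum_ju_{i_j}\geq a$. These are ideals, $A^aA^b\subseteq A^{a+b}$,
$A^{u_1}=J$, and $A^a=0$ for large $a$. The graded algebra $\gr A$ is
generated by the classes $Y_i\in\gr^{u_i}A$ of the $g_i-1$.

Let $U$ be the multiplicative group of polynomials
\[e=1+\sum_{a\in\bZ_{\geq0}}e_aT^a,\qquad e_a\in(J\cap A^a)\otimes k.\]
Let $\sigma$ act on $A\otimes K^\sep$ through the $p$th power map of
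$K^\sep$. Given $e\in U$, a sequence of Artin--Schreier equations produces
$f\in1+J\otimes K^\sep$ with $\sigma f=ef$. In the same way, a solution
modulo some $A^a$ lifts to an exact solution. Each choice of $f$ gives a
homomorphism
\[\rho_e:\Gamma\to1+J,\qquad \rho_e(\tau)=f^{-1}\tau(f).\]
Let $\bar e\in\gr A\otimes k$ be $1$ plus the sum of the classes of the
$e_a$ in $\gr^aA\otimes k$. It lies in the subalgebra of integral degrees,
on which multiplication by the degree is a derivation $D$. Put
\[\omega=\bar e^{\,-1}D\bar e=\sum_\lambda\omega_\lambda,\qquad
\omega_\lambda\in\gr^\lambda A\otimes k.\]

The next proof restricts the extension to a small disc, in the manner of
Abbes and Saito \cite{as}.

\begin{lemma}\label{disc}
For $\lambda>0$ we have $\rho_e(\Gamma^\lambda)\subseteq1+A^\lambda$. The
image of $\rho_e(\Gamma^\lambda)-1$ in $\gr^\lambda A$ is the smallest
$\bF_p$-subspace $V$ with $\omega_\lambda\in V\otimes k$.
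\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Work in $B=A/A^{>\lambda}$,
using a basis adapted to the filtration, with degrees
$a_\alpha\leq\lambda$. Let $\caA\subset B\otimes\bar K$ be the subring in
which the $\alpha$th coordinate has valuation at least $-a_\alpha$, and
let $\caA^+$ be the ideal in which all these inequalities are strict. Then
$e^{\pm1}\in\caA$. Induction on $a_\alpha$ in the equation
$\sigma f-f=(e-1)f$ gives $v(f_\alpha)\geq-a_\alpha/p$. Hence
$f^{\pm1}\in1+\caA^+$.

The coordinates of $f$ generate a Galois $p$-extension $L=k((\pi))$ of
$K$. For $y\in L$ write $y_\zeta=y(\pi(1+\zeta))\in L[[\zeta]]$, a series
with bounded coefficients. Its value at $\zeta_\tau=\tau(\pi)/\pi-1$ is
$\tau(y)$. Define $z\in\caO_L[[\zeta]]$ by $T_\zeta=T(1+z)$. Since
$t_\zeta/t-1\equiv\zeta^{[L:K]}\bmod\pi$, Weierstrass preparation shows that
$z$ is a unit times $\prod_{\tau\in\Gal(L/K)}(\zeta-\zeta_\tau)$.

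The Gauss valuation of $z$ on the disc $v(\zeta)\geq s$ is therefore
$\sum_\tau\min\{s,v(\zeta_\tau)\}$. This is the value of the Herbrand
function of $L/K$ at $[L:K]s$, by \cite[Chapter IV, Lemma 3]{serre}.
Choose $s>0$ so that it equals $\lambda$. Then $\zeta_\tau$ lies in the disc
exactly when $\tau\in\Gal(L/K)^\lambda$. After rescaling the variable,
functions of nonnegative Gauss valuation on this disc reduce to polynomials
over $k$. The reduction $\bar z$ of $t^{-\lambda}z$ is nonconstant, and its
roots are the reductions of the points $\zeta_\tau$ with
$\tau\in\Gal(L/K)^\lambda$.

Put $S=f^{-1}f_\zeta$. Then $S(\zeta_\tau)=\rho_e(\tau)$ and
$\sigma S=ES$, where
\[E=f^{-1}e^{-1}e_\zeta f=1+\sum_{m\geq1}E_mz^m,\qquad
E_m=f^{-1}e^{-1}\Big(\sum_a\binom ame_aT^a\Big)f.\]
Every $E_m$ lies in $\caA$, and $E_1\equiv e^{-1}\theta e\bmod\caA^+$. So $E$
is integral on the disc, with reduction $1+\omega_\lambda\bar z$. The
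coordinates of $S$ satisfy successive Artin--Schreier equations with
integral right-hand sides, so $S$ is integral too. Because
$\omega_\lambda J=0$ in $B$, its reduction satisfies
$\sigma\bar S-\bar S=\omega_\lambda\bar z$.

Let $\ell:B\to\bF_p$ be linear. The polynomial $q=\ell(\bar S-1)$ satisfies
\[q^p-q=\ell(\omega_\lambda)\bar z,\qquad q(0)=0.\]
If $\ell(\omega_\lambda)=0$, then $q=0$ and $\ell$ vanishes on
$\rho_e(\Gamma^\lambda)-1$. Otherwise $q$ is nonconstant. It then takes the
value $1$, necessarily at a root of $\bar z$, and so $\ell$ does not vanish
on $\rho_e(\Gamma^\lambda)-1$. Thus $\rho_e(\Gamma^\lambda)-1$ spans $V$.
Since $V^2=0$ it is an additive group, and so it equals $V$.
\end{proof}

\begin{lemma}\label{represent}
Let $\mu>0$, and let $\rho:\Gamma\to(1+J)/(1+A^\mu)$ be a continuous
homomorphism that maps $\Gamma^\lambda$ into the image of $1+A^\lambda$ for
all $\lambda>0$. Then $\rho$ is the reduction of some $\rho_e$ with
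$e\in U$.
\end{lemma}
\begin{proof}
Suppose $\rho\equiv\rho_e\bmod A^\lambda$ with $\lambda<\mu$. For
$\lambda=u_1$ we may take $e=f=1$. Modulo $A^{>\lambda}$, the difference
$\chi=\rho-\rho_e$ is a homomorphism $\Gamma\to\gr^\lambda A$. By
Lemma \ref{disc}, it is trivial on $\Gamma^{\lambda'}$ for all
$\lambda'>\lambda$. Artin--Schreier theory gives a polynomial
$\alpha\in A^\lambda\otimes k[T]$ of degree at most $\lambda$, and
$y\in A^\lambda\otimes K^\sep$, such that $\sigma y-y=\alpha$ and
$\chi(\tau)\equiv\tau y-y$. Now $e+\alpha\in U$ and
$\sigma(f+y)\equiv(e+\alpha)(f+y)\bmod A^{>\lambda}$. Lifting $f+y$ to an
exact solution, we get $\rho\equiv\rho_{e+\alpha}\bmod A^{>\lambda}$.
Finitely many such steps prove the lemma.
\end{proof}

\subsection{Generators in the Lie ring}\label{lie}
Let $p$ be odd. A Lie $\bZ_p$-algebra of class less than $p$ is a group
under the Campbell--Hausdorff product $\circ$. If it has a derivation
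$\partial$, put
\[\Ad(x)=\sum_{s=0}^{p-1}\frac{(\ad x)^s}{s!},\qquad
Z^x=\Ad(-x)Z+\sum_{s=1}^{p-1}\frac{(-\ad x)^{s-1}(\partial x)}{s!}.\]
This is the gauge action $\partial+Z^x=\exp(-x)(\partial+Z)\exp(x)$, and
$(Z^x)^y=Z^{x\circ y}$.

Suppose that $G$ has class less than $p$. By the Lazard correspondence
\cite{lazard,khukhro}, $G=(\eug,\circ)$ for a Lie ring $\eug$. Normal
subgroups, their commutators and $p$th powers correspond to ideals, their
brackets and multiplication by $p$. We write $\eug_{(i)},\eug^a,\euc^a$ for
$G_{(i)},G^a,C^a$. Then $\eul=\gr_\euc\eug$.

Now let $k$ be finite, and let a subscript $k$ denote extension of scalars
to $W(k)$. A {\em series} is an expression $z=\sum z_aT^a$ with
$z_a\in\eug_k$, whose exponents are bounded above and lie in $p^{-N}\bZ$
for some $N$. Let $\sigma$ act by the Frobenius of $W(k)$ and by
$T\mapsto T^p$. On series with integral exponents we use the gauge action of
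$\theta$. Since $\theta\sigma=p\sigma\theta$,
\begin{equation}\label{frob}
p\sigma(Z^x)=(p\sigma Z)^{\sigma x}.
\end{equation}
Fix $\alpha_0\in W(k)$ of trace $1$. Call $x=\sum x_aT^a$ {\em reduced} if
$x_0\in\alpha_0\eug$ and all its other exponents are positive integers
prime to $p$. For such an $x$ and $N\geq1$, put
\begin{equation}\label{F}
F_\gamma=\sum a_1p^{n_1}\eta(n_1,\ldots,n_s)\,
[\sigma^{n_1}x_{a_1},\ldots,\sigma^{n_s}x_{a_s}].
\end{equation}
The sum is over $1\leq s<p$, exponents $a_j$ of $x$, and integers
$n_1\geq\cdots\geq n_s\geq-N$ with $n_1\geq0$ and
$\sum a_jp^{n_j}=\gamma$. Here $\eta^{-1}$ is the product of the factorials
of the multiplicities in $(n_1,\ldots,n_s)$.

\begin{theorem}[Abrashkin \cite{abr:III}; see {\cite[\S\S2--3]{abr:forms}}]
\label{abrashkin}
Every reduced $x$ determines a continuous homomorphism
$\rho_x:\Gamma\to G$, up to conjugacy, and every continuous homomorphism
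arises in this way. For a suitable representative, the image is the
smallest Lie subring $\euh$ such that $\euh_k$ contains all the $x_a$. For
each $\lambda>0$ and all sufficiently large $N$, the group
$\rho_x(\Gamma^\lambda)$ is the smallest ideal of $\euh$ whose extension of
scalars contains $F_\gamma$ for all $\gamma\geq\lambda$.
\end{theorem}

As in \cite{abr:forms}, we express $F=\sum F_\gamma T^\gamma$ through a
connection. Since $p$ is nilpotent on $\eug$, the equation
\begin{equation}\label{connection}
\Omega=(p\sigma\Omega)^x
\end{equation}
has the unique solution
\[\Omega=\sum_{m\geq0}\Ad(-x)\Ad(-\sigma x)\cdots\Ad(-\sigma^{m-1}x)\,
p^m\sigma^m(0^x),\]
which is a polynomial in $T$. In \eqref{F}, the entries with $n_j=n_1$
produce $p^{n_1}\sigma^{n_1}(0^x)$, and those with $n_j=m<n_1$ apply
$\Ad(-\sigma^mx)$. Therefore
\begin{equation}\label{Omega-F}
\Omega=\Ad(f)F,\qquad f=\sigma^{-1}x\circ\cdots\circ\sigma^{-N}x.
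\end{equation}

For a filtration $\euf=(\euf^a)$ of $\eug$ by ideals, let $\Lambda(\euf)$ be
the group of series with $z_a\in\euf^a_k$ for all $a$. The {\em symbol} of
such a series is the sum of the classes of the $z_a$ in
$\gr^a_\euf\eug_k$.

\subsection{The $p$-curvature}
We need a nilpotent form of Cartier's theorem \cite[\S5]{katz}. Let $p$ be
odd, and let $\eua$ be a Lie algebra over $\bF_p$ of class less than $p$,
with a derivation satisfying $\partial^p=\partial$. The expression
\[\Psi(Z)=(\partial+Z)^p(1)-Z-Z^p\]
is a Lie polynomial in $Z,\partial Z,\ldots$, so it defines a map
$\eua\to\eua$.

\begin{lemma}\label{cartier}
We have $\Psi(Z^y)=\Ad(-y)\Psi(Z)$, and $\Psi(Z)=-Z$ if $\partial Z=0$. For
every $Z\in\eua$ there is $y\in\eua$ with $\partial(Z^y)=0$.
\end{lemma}
\begin{proof}
The first identity may be checked in the free associative algebra on
$\partial^mZ$ and $\partial^my$, $0\leq m<p$, modulo terms of degree $p$.
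There $(\partial+Z)^p-(\partial+Z)$ is left multiplication by $\Psi(Z)$, and
the gauge action conjugates this operator by $\exp(y)$. The second identity
is immediate. Since $\partial$ is diagonalizable, each term $\eua_m$ of the
lower central series is the direct sum of $\partial\eua_m$ and
$\eua_m\cap\ker\partial$. If $Z\in\partial y+\ker\partial$ with
$y\in\eua_m$, then $Z^{-y}\in\eua_{m+1}+\ker\partial$. The last statement
follows by induction on $m$.
\end{proof}

The difference $\psi-\Psi(X)=X^p-\sum X_i^p$ is a homogeneous Lie polynomial
of degree $p$. So for groups of class less than $p$, condition (d) says
that $\Psi(X)=0$ in $(\eul,D)$.

\section{Ramification theory}\label{conditions}
In this section we prove Theorem \ref{necessary}. Throughout, $\delta>0$.

\subsection{$p=2$}
We begin with the last sentence of Theorem \ref{main}. If (a)--(d) hold,
then \eqref{psi2} shows that $\eul$ is abelian, and that $u_i$ is odd when
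$X_i\neq0$. So the $X_i$ span $\eul$. Hence they are all nonzero and
$C^a=G^a$, which together with (c) gives \eqref{lazard}. Conversely,
\eqref{lazard} gives (b), (c) and $C^a=G^a$. If in addition the $u_i$ are
odd, then $\eul$ lives in odd degrees. It is therefore abelian, and
$\psi=0$.

Now suppose $\rho$ realizes the filtration. By Lemma \ref{represent} with
$\mu$ large, $\rho=\rho_e$ for some $e\in U$. The image of $G^\lambda-1$ in
$\gr^\lambda A$ is $\bF_2Y_i$ if $\lambda=u_i$, and is zero if $\lambda$ is
not a break. By Lemma \ref{disc},
\[\omega=\sum_ic_iY_i\qquad\mbox{with }c_i\in k^\times.\]
In particular $u_i\in\bZ$ whenever $Y_i\neq0$. From $D\bar e=\bar e\omega$
and $D^2=D$ we obtain
\[\omega^2+D\omega=\omega.\]
The degrees $u_i$ and $u_i+u_j$, for $i\leq j$, are all distinct. So $u_i$
is odd when $Y_i\neq0$, and $Y_i^2=[Y_i,Y_j]=0$ for all $i,j$. Thus
$\gr A$ is spanned by the squarefree monomials in the $Y_i$. Its dimension
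is $2^n$, so no $Y_i$ is zero.

It follows that all the $u_i$ are odd integers and that
$G\cap(1+A^a)=G^a$. For $g\in G^a$ and $h\in G^b$ we have
$[g,h]-1\in A^{a+b}$ and $g^2-1\in A^{2a}$. This proves \eqref{lazard}.

\subsection{Class less than $p$}\label{odd}
Let $p$ be odd. The following lemma allows us to use
Theorem \ref{abrashkin}.

\begin{lemma}\label{finite}
A filtration that is realized over $k((t))$ is realized over $k_0((t))$ for
some finite field $k_0$.
\end{lemma}
\begin{proof}
By Krasner's lemma, the extension is generated by a root $\pi$ of a
separable Eisenstein polynomial $\Phi\in k[t][X]$. By the implicit function
theorem, the coefficients of $t=t(\pi)$ lie in a finitely generated
$\bF_p$-subalgebra $R$ of $k$. Each $g\pi$ is a simple root of
$\Phi(t(\pi),X)$. Adjoin to $R$ sufficiently many initial coefficients of
$g\pi$, and the inverse of the leading coefficient of
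$(\partial\Phi/\partial X)(t(\pi),g\pi)$. Newton's method then shows that
$g\pi\in R[[\pi]]$. Finally invert the leading coefficients of $g\pi-\pi$
for $g\neq1$, and reduce modulo a maximal ideal of $R$. The result is an
action of $G$ on $k_0[[\pi]]$ with the same ramification filtration.
\end{proof}

So assume that $k$ is finite and that $\rho_x$ realizes the filtration.
Choose $\epsilon>0$ so small that no interval $(u_i,u_i+\epsilon]$ contains
an integer or a break, and that the margin is positive on
$\prod_i[u_i,u_i+\epsilon]$. Take $N$ large enough for
Theorem \ref{abrashkin} to apply at all the $u_i$ and $u_i+\epsilon$. Then
\[u_i'=\max\{\gamma:F_\gamma\notin(\eug_{(i+1)})_k\}\]
lies in $[u_i,u_i+\epsilon)$. We will prove (a)--(d) for the filtration with
breaks $u_i'$. Condition (a) then forces $u_i'=u_i$, so we may drop the
primes. Thus
\[F\in\Lambda(\eug),\qquad F_{u_i}\equiv c_ig_i\bmod(\eug_{(i+1)})_k,
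\qquad c_i\in k^\times.\]
Write $\sigma f=x\circ f'$. Combining \eqref{connection} and
\eqref{Omega-F} gives
\begin{equation}\label{identity}
\Ad(f)F=\Ad(f')(p\sigma F)+0^x.
\end{equation}

\subsubsection{The leading terms of $x$}
Give $\eug_{(i)}$ the weight $u_i$ and $p\eug_{(i)}$ the weight $pu_i$. Let
$\euv^a$ be the sum of the brackets $[\eun_1,\ldots,\eun_s]$, $s\geq1$, of
these weighted ideals that have total weight at least $a$. The Lie algebra
$\gr_\euv\eug$ is generated by the classes $X_i'$ of $g_i$ in degree $u_i$
and the classes $P_i$ of $pg_i$ in degree $pu_i$. These classes are killed
by $p$. Both $F$ and $p\sigma F$ lie in the Lie ring $\Lambda(\euv)$.

We claim that $x\in\Lambda(\euv)$. Suppose this holds modulo $\euv^\lambda$,
as it does for $\lambda=u_1$. Then it also holds for $f$ and $f'$. Modulo
$\euv^{>\lambda}$ the ideal $\euv^\lambda$ is central, so the three series
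$\Ad(f)F$, $\Ad(f')(p\sigma F)$ and $0^x-\theta x$ lie in $\Lambda(\euv)$
modulo $\euv^{>\lambda}$. By \eqref{identity}, so does $\theta x$. Because
$x$ is reduced, so does $x$. The claim follows by induction.

Let $\bar x=\sum\bar x_a$ be the symbol of $x$. It is supported in integral
degrees. For $m\geq1$ the symbol of $\sigma^{-m}x$ is zero. Hence
\eqref{identity} gives
\begin{equation}\label{symbol}
\sum_ic_iX_i'=\sum_ic_i^pP_i+0^{\bar x},
\end{equation}
where the gauge action uses multiplication by the degree.

A nonzero bracket of generators has at most $n$ entries. Since $\delta>0$, a
bracket of two or more generators that has degree $u_i$ or $pu_i$ could
involve only $X_i'$, and so it is zero. In these two degrees,
\eqref{symbol} therefore reads $c_iX_i'=(D\bar x)_{u_i}$ and
$c_i^pP_i=-(D\bar x)_{pu_i}$. We conclude that
\begin{align}
X_j'\neq0&\ \Longrightarrow\ u_j\in\bZ\setminus p\bZ\ \mbox{ and }\
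\bar x_{u_j}\in k^\times X_j',\label{Xj}\\
u_i\in\bZ&\ \Longrightarrow\ P_i=0.\label{Pi}
\end{align}

\subsubsection{The leading terms of $\Omega$}
Let $\eum^a$ be the sum of the ideals
$[\eug_{(i)},\eun_1,\ldots,\eun_s]$, $s\geq0$, for which $u_i+w/p\geq a$,
where $w$ is the total weight of the $\eun_j$. Then
\[\eug^a\subseteq\eum^a,\qquad[\eum^a,\euv^b]\subseteq\eum^{a+b/p},\qquad
p\eum^a\subseteq\euv^{pa}.\]
So $\gr_\eum\eug$ is a module over $\gr_\euv\eug$. It is generated by the
classes $M_i$ of $g_i$ in degree $u_i$.

For $m\geq1$, the coefficient of $T^a$ in $\sigma^{-m}x$ lies in
$\euv_k^{\max\{p^ma,u_1\}}$. Hence $\ad(\sigma^{-m}x)$ preserves
$\Lambda(\eum)$. On symbols it acts as zero if $m\geq2$, and as
$\sigma^{-1}\bar x$ if $m=1$, where $\sigma^{-1}$ now acts only on $k$. By
\eqref{Omega-F}, $\Omega$ lies in $\Lambda(\eum)$ and has symbol
\begin{equation}\label{symbol2}
\Ad(\sigma^{-1}\bar x)\Big(\sum_ic_iM_i\Big).
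\end{equation}
Apply at most $n-1$ generators of $\gr_\euv\eug$ to some $M_l$. Since
$\delta>0$, the result has degree $u_i$ only if it is $M_i$ itself. For
$i\neq j$, it has degree $u_i+u_j/p$ only if it is $[X_j',M_i]$. So the
components of \eqref{symbol2} in these degrees are $c_iM_i$ and
$c_i[\sigma^{-1}\bar x_{u_j},M_i]$.

But $\Omega$ has integral exponents. Hence
\begin{equation}\label{Mi}
M_i\neq0\ \Longrightarrow\ u_i\in\bZ.
\end{equation}
If $M_i$ and $X_j'$ are both nonzero, then $u_i+u_j/p\notin\bZ$ by
\eqref{Xj} and \eqref{Mi}. The component in that degree must vanish. Since
also $[g_i,g_i]=0$, we obtain
\begin{equation}\label{commute}
[X_j',M_i]=0\qquad\mbox{for all }i,j.
\end{equation}

\subsubsection{The four conditions}
If $M_i\neq0$, then $P_i=0$ by \eqref{Pi} and \eqref{Mi}. If $M_i=0$, then
$pg_i\in p\eum^{>u_i}\subseteq\euv^{>pu_i}$, and again $P_i=0$. So the
$X_i'$ generate $\gr_\euv\eug$, which means that
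$\euv^a=\euc^a+\euv^{>a}$. Descending induction gives $\euv=\euc$. This
proves (c) and identifies $X_i'$ with $X_i$.

By \eqref{commute}, the $M_i$ now span $\gr_\eum\eug$. Descending induction
gives $\eum^a=\eug^a$, which proves (b). It also shows that every $M_i$ is
nonzero, so (a) follows from \eqref{Mi}. Finally, \eqref{symbol} becomes
$\sum c_iX_i=0^{\bar x}$ in $\eul\otimes k$. By Lemma \ref{cartier},
$\Psi(\sum c_iX_i)=0$. As the $c_i$ are nonzero and $\delta>0$, this proves
(d). The proof of Theorem \ref{necessary} is complete.

For later use, note that \eqref{symbol2} has turned out to be
$\sum c_iM_i$. Thus
\begin{equation}\label{exact}
\Omega\in\Lambda(\eug)\qquad\mbox{and}\qquad
\Omega_{u_i}\notin(\eug_{(i+1)})_k\ \mbox{ for all }i.
\end{equation}

\section{Constructing the Artin--Schreier generators}\label{construct}

\subsection{Filtrations that satisfy \eqref{lazard}}
We prove Theorem \ref{small}(1) by induction on $n$. This will also finish
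the case $p=2$ of Theorem \ref{main}.

By the theorem of Jennings and Lazard \cite[Chapter III]{passi},
\eqref{lazard} implies that $G\cap(1+A^a)=G^a$ for all $a$. So there is a
linear form $\ell$ on $\gr^{u_n}A$ with $\ell(Y_n)=1$. Realize the quotient
filtration on $G/G_{(n)}$, and lift the resulting homomorphism to
$\rho:\Gamma\to G$. This is possible because $H^2(\Gamma,\bF_p)=0$.
Lemma \ref{represent} provides $e\in U$ with
$\rho\equiv\rho_e\bmod A^{u_n}$. Let $\chi:\Gamma\to\gr^{u_n}A$ be the
homomorphism $\rho-\rho_e$.

Suppose $\tau\in\Gamma^\lambda$ with $\lambda>u_n$. Then $\rho(\tau)=g_n^c$
for some $c$, and $\chi(\tau)=cY_n$ by Lemma \ref{disc}. Hence the lift
$\rho\cdot g_n^{-\ell\circ\chi}$ is trivial on $\Gamma^\lambda$ for all
$\lambda>u_n$. If it is also trivial on $\Gamma^{u_n}$, twist it by a
$G_{(n)}$-valued character that cuts out $y^p-y=T^{u_n}$. In either case we
obtain a lift that maps $\Gamma^{u_n}$ onto $G_{(n)}$ and kills the higher
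ramification groups. It realizes the filtration.

\subsection{Reduction to a differential equation}
For the rest of this section $p$ is odd, $G$ has class less than $p$, and
$\delta>0$. By \S\ref{breaks} it is enough to construct extensions over
$\bF_p((t))$. So until \S\ref{counter} we take $k=\bF_p$ and $\alpha_0=1$.

\begin{proposition}\label{criterion}
Assume {\rm (a)} and {\rm (b)}. Let $\Omega$ and $x\in\Lambda(\euc)$ be series
with integral exponents that satisfy \eqref{connection} and \eqref{exact},
where $x$ need not be reduced. Then the filtration is realized over
$\bF_p((t))$.
\end{proposition}
\begin{proof}
Let $\Lambda'$ be the Lie ring of series with $z_a\in\euc^{pa}$, and let
$\Lambda^+$ be the group of series with $z_a\in\eug^{>a}$. No number
$u_i+u_j/p$ is a break. So (b) and the Jacobi identity give
$[\eug^a,\euc^b]\subseteq\eug^{>a+b/p}$ and $\euc^b\subseteq\eug^{>b/p}$.
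That is,
\begin{equation}\label{negligible}
[\Lambda(\eug),\Lambda']\subseteq\Lambda^+,\qquad\Lambda'\subseteq\Lambda^+.
\end{equation}
Both $\Lambda'$ and $\sigma\Lambda'$ are contained in $\Lambda(\euc)$.

Let $b\in\Lambda'$ have integral exponents. By \eqref{frob} and
\eqref{negligible}, the hypotheses are preserved when $(\Omega,x)$ is
replaced by $(\Omega^b,(-\sigma b)\circ x\circ b)$. We use this to make $x$
reduced. Suppose that its terms with inadmissible exponents have
coefficients in $\euc^\lambda$. Let $x_-$ be the part of $x$ with negative
exponents. Let $b$ be the sum of $-\sum_{m\geq0}\sigma^mx_-$ and of the
polynomials
\[x_a(T^{a'}+T^{pa'}+\cdots+T^{a/p}),\qquad a=p^ma'>0,\ m\geq1,\ p\nmid a'.\]
Then $b\in\Lambda'$, and modulo $\euc^{>\lambda}$ the new $x$ is
$x-\sigma b+b$, which is reduced. After finitely many steps $x$ is reduced.

Now $f\in\Lambda'$ for every $N$. By \eqref{Omega-F} and
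\eqref{negligible}, $F\equiv\Omega\bmod\Lambda^+$. So the $F_\gamma$ with
$\gamma\geq\lambda$ lie in $\eug^\lambda$, and by \eqref{exact} they
generate it as an additive group. Theorem \ref{abrashkin} shows that
$\rho_x$ is surjective and that $\rho_x(\Gamma^\lambda)=G^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(2)]
Condition (b) is necessary by Theorem \ref{necessary}. Conversely, put
$\Omega=\sum g_iT^{u_i}$ and $x=u_1^{-1}\Omega$. Then $\theta x=\Omega$
commutes with $x$, and $p\sigma\Omega=0$. So \eqref{connection} holds and
Proposition \ref{criterion} applies.
\end{proof}

\subsection{A regular solution of the graded equation}
Assume now that $p>n^3$ and that (a)--(d) hold. Put $\vartheta=-t\,d/dt$,
and give $\eul[[t]]$ the derivation $\partial=D+\vartheta$.

The first step of the next proof is an algebraic version of the fact that
generic controls in a bracket-generating system are nonsingular; see Sontag
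\cite{sontag} and Gromov \cite[\S2.3]{gromov}. Here we must also keep the
$p$-curvature equal to zero.

\begin{proposition}\label{regular}
There are $\varphi_1,\ldots,\varphi_n\in1+t\bF_p[t]$, an element
$y\in\eul[t]$, and an integer $0\leq\kappa<pn^3/2$ with the following
properties. The element $Z=\sum\varphi_iX_i$ equals $0^y$, and the operator
$\nabla=\partial+\ad Z$ satisfies
\begin{equation}\label{onto}
t^{d+\kappa}\eul[[t]]\subseteq\nabla(t^d\eul[[t]])+\sum_it^d\bF_p[[t]]X_i
\qquad\mbox{for all }d\geq0.
\end{equation}
\end{proposition}
\begin{proof}
{\em Step 1: indeterminate coefficients.} Let $E$ be the field of rational
functions over $\bF_p$ in variables $\varphi_i^{(l)}$, $l\geq0$, with
$\vartheta\varphi_i^{(l)}=\varphi_i^{(l+1)}$. On $\eul\otimes E$ put
$\nabla=\vartheta+D+\sum\varphi_i^{(0)}\ad X_i$. We show that the $E$-span
$V$ of the vectors $\nabla^mX_i$ is all of $\eul\otimes E$.

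The span of those with $m\leq m_0$ grows strictly with $m_0$ until it is
$\nabla$-stable. So $V$ has a basis whose $j$th member is some
$\nabla^mX_i$ with $m<j$. The coordinates of $\nabla^mX_i$ are polynomials
of degree at most $m$ in the variables of order $l<m$. The maximal minors of
this basis therefore have degree at most $n(n-1)/2<p$, and they involve only
variables of order $l\leq n-2$. The entries of the reduced echelon basis of
$V$ are ratios of these minors.

Suppose some entry is nonconstant, and let $l$ be the largest order of a
variable that occurs in an entry. Then $V$ is defined over the field
generated by the variables of order at most $l$. If $w$ is a vector of the
echelon basis, then $\nabla w\in V$, and the coefficient of
$\varphi_i^{(l+1)}$ in $\nabla w$ is $\partial w/\partial\varphi_i^{(l)}$. So
this vector lies in $V$. Its pivot entries vanish, and hence it is zero. But
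a rational function with numerator and denominator of degree less than $p$
is independent of a variable if its derivative in that variable is zero.
This contradicts the choice of $l$.

So the echelon basis is constant. The coefficient of $\varphi_i^{(0)}$ in
$\nabla w$ now shows that $[X_i,w]\in V$. As the $X_i$ lie in $V$ and
generate $\eul$, we get $V=\eul\otimes E$. Let $\Delta\neq0$ be the
determinant of the basis of vectors $\nabla^mX_i$ chosen above.

{\em Step 2: specialization.} The algebra $\eul$ is nonzero in at most $n$
degrees $b$. Since $n^2(n-1)<p-1$, there is an integer $1\leq\beta<p$ with
\begin{equation}\label{beta}
j\beta\not\equiv b\bmod p\qquad\mbox{for all such $b$ and all }
1\leq j\leq n(n-1).
\end{equation}
Substitute $\vartheta^l\varphi_i$ for $\varphi_i^{(l)}$, where
\[\varphi_i=1+\sum_{j=1}^{n-1}c_{ij}t^{j\beta}.\]
The map from $(c_{ij})_{1\leq j\leq n-1}$ to
$(\vartheta^l\varphi_i)_{0\leq l\leq n-2}$ is affine, with matrix
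$((-j\beta)^lt^{j\beta})$. It is invertible over $\bF_p(t)$ by Vandermonde.
So $\Delta$ becomes a nonzero polynomial in the $c_{ij}$ of degree less than
$p$, and we can choose $c_{ij}\in\bF_p$ at which it does not vanish. Its
value is a nonzero polynomial in $t$ of degree less than $pn^3/2$. Let
$\kappa$ be its order at $t=0$.

By Cramer's rule, the $\bF_p[[t]]$-span of the $\nabla^mX_i$ contains
$t^\kappa\eul[[t]]$. For $h\in t^d\bF_p[[t]]$ and $m\geq1$ we have
\[h\nabla^mX_i=\nabla(h\nabla^{m-1}X_i)-(\vartheta h)\nabla^{m-1}X_i.\]
Induction on $m$ gives \eqref{onto}.

{\em Step 3: the $p$-curvature.} Let $\eua\subset\eul[t]$ be the Lie algebra
generated by the $X_it^{j\beta}$ with $0\leq j<n$. It contains $Z$, is
stable under $\partial$, and involves only powers $t^{j\beta}$ with
$j\leq n(n-1)$. On $\eul_bt^{j\beta}$ the derivation $\partial$ is
multiplication by $b-j\beta$. So by \eqref{beta}, its kernel on $\eua$ lies
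in $\eul$. Lemma \ref{cartier} gives $y\in\eua$ such that $Z'=Z^{-y}$ lies
in this kernel. Setting $t=0$, we find that $Z'=X^{-y(0)}$. By
Lemma \ref{cartier} and (d),
\[Z'=-\Psi(Z')=-\Ad(y(0))\Psi(X)=0.\]
Hence $Z=0^y$.
\end{proof}

\subsection{Lifting the solution}
We now assume also that $\delta\geq pn^3$, so that $\delta>2\kappa$, and we
complete the proof of Theorem \ref{main}. All series in this subsection have
integral exponents. For integers $d\geq0$ put
\[\Lambda_d=\Big\{\sum z_aT^a:z_a\in\euc^{a+d}\Big\},\qquad
H_d=\sum_it^d\bZ_p[[t]]\,g_iT^{u_i}\subseteq\Lambda_d.\]
Then $\Lambda_d=t^d\Lambda_0$, the group $\Lambda_0$ is $t$-adically
complete, and $[\Lambda_d,\Lambda_{d'}]\subseteq\Lambda_{d+d'}$.

Call $b$ a {\em jump} if $\eul_b\neq0$. Each jump is a sum of at most $n$ of
the $u_i$, so two jumps differ by at least $\delta$. Thus
$\euc^{a+d}/\euc^{a+d+\delta}$ is either zero or $\eul_b$ for a single jump
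$b$. Sending $zT^a$ to $\bar zt^{b-a}$, where $\bar z\in\eul_b$ is the class
of $z$, gives isomorphisms
\begin{equation}\label{window}
\Lambda_d/\Lambda_{d+\delta}\cong t^d\eul[[t]]/t^{d+\delta}\eul[[t]].
\end{equation}
They commute with multiplication by $t$, they carry $\theta$ to $\partial$,
and they send $t^dg_iT^{u_i}$ to $t^dX_i$. They also respect the brackets
\[\Lambda_d/\Lambda_{d+\delta}\times\Lambda_{d'}/\Lambda_{d'+\delta}
\longrightarrow\Lambda_{d+d'}/\Lambda_{d+d'+\delta},\]
because a sum of two jumps is either a jump or is at distance at least
$\delta$ from every jump.

The number $pu_i$ is not a jump, since a nonzero bracket of that degree could
involve only $X_i$. So $pu_i$ too is at distance at least $\delta$ from every
jump. By (c), $pg_i\in\euc^{pu_i+\delta}$, and hence
\begin{equation}\label{power}
p\sigma H_d\subseteq\Lambda_{pd+\delta}.
\end{equation}

Lift the $\varphi_i$ of Proposition \ref{regular} to $1+t\bZ[t]$, and put
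$\Omega^*=\sum\varphi_ig_iT^{u_i}$. Let $x^*\in\Lambda_0$ correspond to $y$
under \eqref{window}. Since $Z=0^y$, \eqref{window} and \eqref{power} show
that $\Omega^*-(p\sigma\Omega^*)^{x^*}\in\Lambda_\delta$.

Suppose inductively that $\Omega\in\Omega^*+H_{\delta-\kappa}$,
$x\in\Lambda_0$, and
\[r=\Omega-(p\sigma\Omega)^x\in\Lambda_d\qquad\mbox{for some }d\geq\delta.\]
Apply \eqref{onto} and \eqref{window} with $d-\kappa$ in place of $d$. We
obtain $\xi\in\Lambda_{d-\kappa}$ and $h\in H_{d-\kappa}$ with
\[r+h\equiv\theta\xi+[\Omega^*,\xi]\pmod{\Lambda_{d-\kappa+\delta}}.\]
Because $d\geq\delta>2\kappa$, the group $\Lambda_{d+1}$ contains
$\Lambda_{d-\kappa+\delta}$, $p\sigma h$, $[r,\xi]$,
$[\Omega-\Omega^*,\xi]$, and every term of degree at least two in $\xi$ and
$\theta\xi$. Therefore, modulo $\Lambda_{d+1}$,
\[(p\sigma(\Omega+h))^{x\circ\xi}\equiv(\Omega-r)^\xi
\equiv\Omega-r+[\Omega^*,\xi]+\theta\xi\equiv\Omega+h.\]
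So the pair $(\Omega+h,x\circ\xi)$ satisfies the inductive hypothesis for
$d+1$.

These pairs converge $t$-adically to a solution $(\Omega,x)$ of
\eqref{connection} with $x\in\Lambda_0$ and
\[\Omega\in\sum_ig_iT^{u_i}+H_1.\]
Such an $\Omega$ satisfies \eqref{exact}. By Proposition \ref{criterion} the
filtration is realized. Together with Theorem \ref{necessary}, this proves
Theorem \ref{main}.

\subsection{An obstruction for small odd primes}\label{counter}
We prove Theorem \ref{small}(3). Let $\eug$ be the free Lie algebra of class
two over $\bF_p$ on $g_1,\ldots,g_{p+1}$. Filter it by the basis that
consists of the $g_i$, followed by the $[g_i,g_j]$ with $i<j$ in any order.
For a large number $Q$, choose integral breaks $u_i$ for $g_i$ and $u_{ij}$
for $[g_i,g_j]$ with
\[Q<u_i<\tfrac{11}{10}Q,\quad u_i\equiv1\bmod p;\qquad
\tfrac32Q<u_{ij}<2Q,\quad u_{ij}\equiv0\bmod p.\]
The margin can be made as large as we please by increasing $Q$.
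Conditions (a)--(c) are clear. Since $u_{ij}<u_i+u_j$, we have
$X=X_1+\cdots+X_{p+1}$. So $DX=X$ and $X=0^X$, and (d) follows from
Lemma \ref{cartier}.

Suppose the filtration is realized. By \S\ref{odd}, over some finite field
there is a reduced $x$ for which $\Omega=\theta x+\frac12[\theta x,x]$
satisfies \eqref{exact}. Let $y_{i,r}$ be the part of the $g_i$-coordinate of
$x$ whose exponents are congruent to $r$ modulo $p$. The part of the
$[g_i,g_j]$-coordinate of $\Omega$ whose exponents are divisible by $p$ is
\[B_{ij}=\frac12\sum_{r=1}^{p-1}r\,(y_{i,r}y_{j,p-r}-y_{j,r}y_{i,p-r}).\]
The columns of the alternating matrix $(B_{ij})$, which has size $p+1$, lie
in the span of the $p-1$ vectors $(y_{i,r})_i$. So its Pfaffian is zero. On
the other hand, $\deg B_{ij}=u_{ij}$ by \eqref{exact}. Since $\delta>0$, the
terms of the Pfaffian have distinct degrees, and they cannot cancel. This
contradiction completes the proof.

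\section{Applications}\label{apps}

First we count the sequences that occur.

\begin{corollary}
Let $|G|=p^n$, with $p=2$ or $p>n^3$. The number of upper ramification
sequences with $u_n\leq Q$ that come from totally ramified $G$-extensions of
$K$ is
\[c_GQ^n+O(Q^{n-1}),\]
where $c_G$ is a positive rational number that can be computed from $G$ and
does not depend on $K$.
\end{corollary}
\begin{proof}
There are $O(Q^{n-1})$ points of $p^{-n}\bZ^n\cap[0,Q]^n$ with margin less
than $pn^3$. The hyperplanes $\sum m_iu_i=0$ with $|m_i|\leq pn$ cut the cone
$0<u_1<\cdots<u_n$ into finitely many rational chambers. For each chief
series, conditions (b) and (c), and the algebra $\eul$ with its generators,
depend only on the chamber. Condition (d) depends also on $u$ modulo $p$.

By Theorem \ref{main}, the count holds with $c_G$ equal to the following sum
over the chambers. Each chamber contributes the volume of its part
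$u_n\leq1$, multiplied by the proportion of classes in $\bF_p^n$ that
satisfy (b)--(d) for some chief series. Finally, \eqref{lazard} holds for
every chief series when $u_{i+1}>pu_i$ for all $i$. So $c_G>0$ by
Theorem \ref{small}(1).
\end{proof}

The last two sentences of this proof apply to every $p$ and $G$. They show
that the constant $M$ of Elder and Keating may always be taken to be $p$,
which they ask about at the end of \cite[\S4]{ek:scaffold}.

By Deligne's theorem on close local fields
\cite[Th\'eor\`eme 2.8]{deligne}, Theorems \ref{main}, \ref{necessary} and
\ref{small} also hold over a local field of characteristic zero with perfect
residue field of characteristic $p$, for filtrations in which $u_n$ is less
than the absolute ramification index.

Finally, Elder \cite{elder} points to the break sequences of finite
nonabelian subgroups of the Nottingham group. By \S\ref{breaks}, a
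realization of a filtration is the same thing as an embedding of $G$ in the
Nottingham group of $k$ in which the elements of
$G_{(i)}\setminus G_{(i+1)}$ have depth
\[u_1+p(u_2-u_1)+\cdots+p^{i-1}(u_i-u_{i-1}).\]
So Theorem \ref{main} decides, under its hypotheses, which depth functions
occur on a given finite subgroup. The answer is the same for every perfect
field $k$ of characteristic $p$.

\end{document}
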